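# Higher criticism for rare and weak hazard deviations: a short proof and a corrected phase transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained power analysis of the survival test of Kipnis, Galili and Yakhini, which applies higher criticism to hypergeometric p-values. Their main theorem asserts full asymptotic power whenever the intensity $r$ of the hazard deviations exceeds a curve $\rho(\beta)$ in the rarity parameter $\beta\in(1/2,1)$. We prove this assertion as stated for $\beta\ge 3/4$. We prove it for every $\beta$ when the p-values are randomized. The proof uses a binomial version of the model and one change of measure. The remaining case cannot be proved, because it is false. For non-randomized p-values the phase transition lies on the Bonferroni curve $2(1-\sqrt{1-\beta})^2$, which is strictly above $\rho(\beta)$ for $\beta<3/4$.

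## 1 Introduction

### 1.1 Detecting rare hazard deviations

Consider two groups followed over $T$ time intervals, whose hazards agree except in a few intervals at unknown locations. Kipnis, Galili and Yakhini (2023), henceforth KGY, detect such differences by computing an exact hypergeometric p-value in each interval and combining the results by higher criticism. They call the statistic HCHG. Their Theorem 1 states that HCHG is asymptotically powerful in the region $r>\rho(\beta)$ of a rare and weak model.

This paper gives a simpler proof of that theorem wherever it is true, and shows that it fails when

$$
\tfrac12<\beta<\tfrac34,\qquad 2\beta-1<r<2\big(1-\sqrt{1-\beta}\big)^2. \tag{1}
$$

Randomizing the p-values, as KGY do for their impossibility theorem, restores the whole region $r>\rho(\beta)$ with no further assumption.

### 1.2 Existing analyses and discrete p-values

Up to a factor of two, $\rho$ is the detection boundary for sparse normal mixtures (Ingster, 1997). Donoho and Jin (2004) showed that higher criticism attains it, and Cai and Wu (2014) treated general mixtures. Donoho and Kipnis (2022) studied two samples of Poisson counts.

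The argument of KGY has five lemmas. They cover Stirling estimates of hypergeometric tails, moderate deviations, non-extinction, concentration of the risk sets, and the transfer of the tail estimates to random risk sets. The conclusion is then drawn from Theorem 2 of Kipnis (2021).

The gap is in this last step, which takes as input super-uniformity and tail probabilities known up to factors $T^{o(1)}$. Higher criticism compares the number of p-values below $u$ with $Tu$. Discreteness lowers the expectation of this number by a fraction of at least $T^{-o(1)}$. That loss is invisible at the stated precision, but throughout (1) it exceeds the contribution of the signal.

Other studies of discrete data avoid the loss. Arias-Castro and Wang (2015) center the counts at their exact null expectations, and Chan (2023) randomizes the p-values. We know of no earlier correction of the theorem of KGY.

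### 1.3 Setting and test statistics

For $\star\in\{x,y\}$, let $N_\star(t)$ be the number of subjects of Group $\star$ at risk after interval $t$. Let $O_\star(t)$ be the number of its failures during that interval. Let $Y$ be hypergeometric, counting the $y$-subjects in a sample of size $O_x(t)+O_y(t)$ drawn from $N_x(t-1)$ subjects of Group $x$ and $N_y(t-1)$ subjects of Group $y$. Holding the data fixed, put

$$
p_t:=\Pr[Y\ge O_y(t)],\qquad \tilde p_t:=p_t-U_t\Pr[Y=O_y(t)],
$$

where the $U_t$ are independent and uniform on $(0,1)$. (The display defining $\tilde p_t$ in KGY has $n_x$ for $n_y$ in the subtracted term, which we read as a misprint.) For a fixed $\gamma_0\in(0,1]$ and ordered p-values $p_{(1)}\le\dots\le p_{(T)}$, define

$$
\mathrm{HCHG}_T:=\max_{1\le i\le\gamma_0T}\mathrm{HC}_i,\qquad 
\mathrm{HC}_i:=\frac{i-Tp_{(i)}}{\sqrt{Tp_{(i)}(1-p_{(i)})}},
$$

with $\mathrm{HC}_i$ extended by continuity at $p_{(i)}=1$. The statistic $\widetilde{\mathrm{HCHG}}_T$ is defined in the same way from the $\tilde p_t$. Each $\mathrm{HC}_i$ is a decreasing function of $p_{(i)}$, so

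$$
\mathrm{HCHG}_T\le\widetilde{\mathrm{HCHG}}_T. \tag{2}
$$

### 1.4 Asymptotic power analysis

Two observations shorten the proof. First, the Poisson model is close in total variation to a model in which subjects fail independently. There the risk sets are binomial, and the randomized p-values are exactly independent and uniform under the null.

Second, only a lower bound on the probability of a small p-value is needed. We tilt the two hazards in opposite directions until a small p-value becomes typical, and return to the true hazards by Hölder's inequality. No Stirling estimate, normal approximation or earlier detection theorem is used.

The tools are classical. The comparison in Lemma 1 is an elementary version of a bound of Kontoyiannis, Harremoës and Johnson (2005). The tilting is Cramér's, in the Hölder form discussed by Atar and Merhav (2015). The levels at which we inspect the p-values follow Donoho and Jin (2004). Donoho and Kipnis (2021) also proved powerlessness of higher criticism by coupling the two hypotheses, although with a different coupling from ours.

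## 2 Power Analysis under the Exponential Decay Model

### 2.1 Model

We use the model of KGY without change. Start from $N_x(0)=x_0$ and $N_y(0)=y_0$. Given a set $I\subset\{1,\dots,T\}$ and the past, the two counts in interval $t$ are independent, with

$$
O_x(t)\sim\mathrm{Pois}\big(N_x(t-1)\lambda_t\big),\qquad
O_y(t)\sim\begin{cases}\mathrm{Pois}\big(N_y(t-1)\lambda_t\big),&t\notin I,\\ \mathrm{Pois}\big(N_y(t-1)\lambda'_t\big),&t\in I.\end{cases} \tag{3}
$$

Here $\lambda_t'=(\sqrt{\lambda_t}+\sqrt{\delta_t})^2$ and $N_\star(t)=[N_\star(t-1)-O_\star(t)]^+$. Under $H_0$ the set $I$ is empty. Under $H_1$ it contains each $t$ independently with probability $\epsilon$. If a count exceeds its risk set, the p-values may be defined arbitrarily. By Lemma 1, this has vanishing probability.

### 2.2 Calibration

Fix $\beta\in(1/2,1)$, $r\ge0$ and $M<\infty$, and set

$$
\epsilon=T^{-\beta},\qquad \delta_t=\frac r2\,\frac{\log T}{n(t)},\qquad n(t)=\frac{x_0+y_0}{2}\,e^{-\sum_{k\le t}\lambda_k}. \tag{4}
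$$

As $T\to\infty$, assume

$$
\frac{x_0}{y_0}\to1,\qquad x_0\le T^{1+o(1)},\qquad \min_t\frac{x_0\lambda_t}{\log T}\to\infty,\qquad \max_t\lambda_t\le\frac MT. \tag{5}
$$

### 2.3 Asymptotic power and phase transition

The risk of a statistic $V_T$ at thresholds $h(T)$ is

$$
\Pr[V_T\ge h(T)\mid H_0]+\Pr[V_T<h(T)\mid H_1].
$$

The statistic is *asymptotically powerful* if its risk tends to zero for some thresholds. The two relevant curves are

$$
\rho_{\rm minP}(\beta):=2\big(1-\sqrt{1-\beta}\big)^2,\qquad
\rho(\beta):=\begin{cases}2\beta-1,&\beta<3/4,\\ \rho_{\rm minP}(\beta),&\beta\ge3/4.\end{cases}
$$

For $\beta<3/4$, the first exceeds the second by $(2\sqrt{1-\beta}-1)^2>0$.

### 2.4 Asymptotic power of HCHG

**Theorem 1.** *Assume (3)–(5), let $\gamma_0\in(0,1]$, and use the threshold $h(T)=\log T$.*

*(a) If $r>\rho(\beta)$, then $\widetilde{\mathrm{HCHG}}_T$ is asymptotically powerful.*

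*(b) If $r>\rho_{\rm minP}(\beta)$, then $\mathrm{HCHG}_T$ is asymptotically powerful. In particular, this holds for all $r>\rho(\beta)$ when $\beta\ge3/4$.*

The proof needs only Lemmas 1 and 2.

### 2.5 Asymptotic powerlessness

The next result shows that the curve in part (b) cannot be lowered.

**Theorem 2.** *Assume (3)–(5) and let $\gamma_0\in(0,1)$. If $r<\rho_{\rm minP}(\beta)$, then for every sequence $h(T)$,*

$$
\liminf_{T\to\infty}\Big(\Pr[\mathrm{HCHG}_T\ge h(T)\mid H_0]+\Pr[\mathrm{HCHG}_T<h(T)\mid H_1]\Big)\ge1 .
$$

Thus Theorem 1 of KGY fails throughout (1), under every calibration that it allows. A concrete counterexample is $x_0=y_0=\lceil T\log^2T\rceil$, $\lambda_t=1/T$, $\gamma_0=0.2$, $\beta=0.6$ and $r=0.25$. Here $\rho(\beta)=0.2$ and $\rho_{\rm minP}(\beta)>0.27$.

The same change of measure also gives a brief proof of Theorem 2 of KGY, which shows that part (a) is sharp.

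**Theorem 3.** *Assume (3)–(5). If $r<\rho(\beta)$, the total variation distance between the laws of $(\tilde p_1,\dots,\tilde p_T)$ under $H_0$ and $H_1$ tends to zero. Hence the risk of every test based on these p-values tends to one.*

Table 1 collects the conclusions.

| statistic | powerful | no better than guessing |
|---|---|---|
| $\widetilde{\mathrm{HCHG}}_T$ (randomized) | $r>\rho(\beta)$ | $r<\rho(\beta)$ |
| $\mathrm{HCHG}_T$ (non-randomized, $\gamma_0<1$) | $r>\rho_{\rm minP}(\beta)$ | $r<\rho_{\rm minP}(\beta)$ |

*Table 1: Regions of asymptotic power under (3)–(5).*

## 3 Discussion

### 3.1 The role of randomization

In the region (1), the non-null intervals supply a polynomially small fraction of the p-values below any level $u\ge1/T$. Higher criticism can detect so small a surplus only if it is centered accurately. The calibration (5) allows only $T^{o(1)}$ expected failures per interval, and this is too few for the non-randomized p-values to be that close to uniform. Randomization makes the centering exact.

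### 3.2 Scope

The results are asymptotic and say nothing against the simulations or the data analysis of KGY. We do not treat parameters on the boundary curves, the value $\gamma_0=1$ in Theorem 2, or the log-rank test.

## 4 Supplementary Material

### Overview

Section 5 contains four lemmas, and Section 6 proves the theorems. Lemmas 3 and 4 serve only the negative results.

We use the inequalities of Chebyshev, Hölder, Doob and Pinsker, and the chain rule and convexity of the relative entropy $\mathrm{KL}$. We also use two tail bounds from Hoeffding (1963).

- **Hoeffding.** If $Y$ is binomial or hypergeometric with $\ell$ draws and $d\ge0$, then $\Pr[Y-\mathbb EY\ge d]$ and $\Pr[Y-\mathbb EY\le -d]$ are at most $e^{-2d^2/\ell}$.
- **Chernoff.** If $Y$ is binomial with mean $\mu\le i$, then $\Pr[Y\ge i]\le e^{i-\mu}(\mu/i)^i$.

### Asymptotic Notation

Inequalities are asserted for large $T$, and error terms are uniform in $t$. We write "w.h.p." for "with probability tending to one". Put

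$$
L:=\log T,\qquad s:=r/2,\qquad m_t:=n(t)\lambda_t,\qquad \omega_t:=\sqrt{L/m_t}.
$$

By (4) and (5),

$$
x_0,y_0\ge T,\qquad m_t\le T^{o(1)},\qquad \omega_t\to0,\qquad \lambda_t'=\lambda_t(1+\sqrt s\,\omega_t)^2\le 2M/T .
$$

Let $\mathcal F_t$ be generated by the counts, the variables $U_k$ and the memberships in $I$ up to time $t$.

## 5 Technical Lemmas

In the *binomial model*, given $I$ and the past, each subject at risk fails in interval $t$ independently of the others. The failure probability is $\lambda'_t$ for a $y$-subject when $t\in I$, and $\lambda_t$ otherwise. The first lemma lets us work in this model.

**Lemma 1.** *The following hold under either hypothesis.*

*(a) The total variation distance between the binomial model and (3) tends to zero.*

*(b) Call $t$ regular if $N_x(t-1)$ and $N_y(t-1)$ both lie within $\zeta_Tn(t)$ of $n(t)$. There is a deterministic sequence $\zeta_T\to0$ such that, in the binomial model, w.h.p. all $t\le T$ are regular.*

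### Proof of Lemma 1

Condition on $I$. For $0\le k\le N$, the log-ratio of the $\mathrm{Bin}(N,\lambda)$ and $\mathrm{Pois}(N\lambda)$ masses at $k$ is

$$
\sum_{j<k}\log\Big(1-\frac jN\Big)+(N-k)\log(1-\lambda)+N\lambda
\le-\frac{k(k-1)}{2N}-(N-k)\Big(\lambda+\frac{\lambda^2}2\Big)+N\lambda .
$$

The binomial expectation of the right side is $(\lambda^2+N\lambda^3)/2$. By the chain rule, the relative entropy between the two models is therefore $O(1/T+x_0/T^2)=o(1)$. Pinsker's inequality gives (a).

In the binomial model, $N_\star(t-1)$ is binomial given $I$. All hazards are $(1+o(1))\lambda_k$ and $\sum_k\lambda_k\le M$, so its mean is $(1+o(1))n(t)$, uniformly in $I$. By Hoeffding's bound and a union bound over $t$, w.h.p. all deviations from these means are at most $x_0^{2/3}=o(n(t))$. This gives (b). ∎

From now on we work in the binomial model. Write $P_t^0$ and $P_t^1$ for the conditional laws of interval $t$ given $\mathcal F_{t-1}$, when $t\notin I$ and $t\in I$ respectively. Two facts will be used repeatedly.

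**(U)** If the two groups have a common hazard in interval $t$, of any value, then $O_y(t)$ is hypergeometric given the past and the total count. Hence $\tilde p_t$ is uniform given the past.

**(D)** Suppose that events $E_t\in\mathcal F_t$ satisfy $\Pr[E_t\mid\mathcal F_{t-1}]\ge\pi$ for regular $t$. Replace $E_t$ by the sure event when $t$ is irregular, which changes nothing if all intervals are regular. By induction, the number of events that occur is then stochastically larger than $\mathrm{Bin}(T,\pi)$. In particular, some $E_t$ occurs w.h.p. if $\pi\ge L/T$. Upper bounds work in the same way, using the empty event.

The next lemma is the only estimate on non-null p-values that Theorem 1 requires.

**Lemma 2.** *Fix $q>0$. Uniformly over regular intervals,*

$$
P_t^1\big[p_t\le T^{-q}\big]\ge T^{-(\sqrt q-\sqrt s)^2-o(1)} .
$$

*The case $s=0$ gives the corresponding bound for $P_t^0$.*

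### Proof of Lemma 2

Drop the time index. For a bounded vector $v=(v_x,v_y)$, let $Q_v$ be the law of the failure indicators when Group $\star$ has hazard $\lambda(1+v_\star\omega)$. Thus $P^1=Q_v$ for $v=(0,2\sqrt s+s\omega)$.

Fix $\theta>1$. If $a\to0$ and $a'/a\to1$, Taylor's formula gives

$$
a\Big(\frac{a'}a\Big)^\theta+(1-a)\Big(\frac{1-a'}{1-a}\Big)^\theta
=1+\Big(\frac{\theta(\theta-1)}2+o(1)\Big)\frac{(a'-a)^2}{a}.
$$

Multiply over the subjects at risk and use $N_\star\lambda\omega^2=(1+o(1))L$. For bounded $v,w$, this yields

$$
\mathbb E_{Q_v}\Big[\Big(\frac{dQ_w}{dQ_v}\Big)^\theta\Big]=T^{\theta(\theta-1)\|w-v\|^2/2+o(1)}. \tag{6}
$$

Fix $z>\sqrt q$ and take $w=(\sqrt s-z,\sqrt s+z)$. Put

$$
S=O_x+O_y,\qquad D=O_y-\frac{N_y}{N_x+N_y}\,S .
$$

Under $Q_w$, both variables have variance $O(m)$, and

$$
\mathbb ES=(2+o(1))m,\qquad \mathbb ED=\frac{N_xN_y}{N_x+N_y}\,2z\lambda\omega=(z+o(1))\sqrt{mL}.
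$$

By Chebyshev's inequality, $D>0$ and $2D^2/S\ge qL$ with $Q_w$-probability $1-o(1)$. On this event, Hoeffding's bound gives $p\le e^{-2D^2/S}\le T^{-q}$. Hölder's inequality and (6) now give

$$
1-o(1)\le Q_w[p\le T^{-q}]\le P^1[p\le T^{-q}]^{(\theta-1)/\theta}\;T^{(\theta-1)(z-\sqrt s)^2+o(1)}.
$$

Hence $P^1[p\le T^{-q}]\ge T^{-\theta(z-\sqrt s)^2-o(1)}$. Let $\theta\downarrow1$ and $z\downarrow\sqrt q$. ∎

The same identity (6) bounds the non-null p-values from the other side. Define

$$
\xi(\theta):=1-\theta\beta+\theta(\theta-1)s,\qquad b:=1-\sqrt{1-\beta}.
$$

Since $\beta=2b-b^2$, we have

$$
\xi(2)=r-(2\beta-1),\qquad \xi(1/b)=(1-b)\Big(\frac r{\rho_{\rm minP}(\beta)}-1\Big). \tag{7}
$$

**Lemma 3.** *Fix $\theta>1$. For regular $t$, the density $f_t$ of $\tilde p_t$ under $P_t^1$ satisfies*

$$
T\epsilon^\theta\int_0^1f_t^\theta\le T^{\xi(\theta)+o(1)}.
$$

### Proof of Lemma 3

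Take $v=(\sqrt s,\sqrt s)$. By (U), $\tilde p_t$ is uniform under $Q_v$, so $f_t(\tilde p_t)=\mathbb E_{Q_v}[dP_t^1/dQ_v\mid\tilde p_t]$. Jensen's inequality and (6) give $\int f_t^\theta\le T^{\theta(\theta-1)s+o(1)}$. ∎

The last lemma measures how conservative the non-randomized test is. The point is that its size cannot be close to the nominal level at two consecutive values of the total count.

**Lemma 4.** *Fix $\gamma\in(0,1)$. For regular $t$ and all $0<u\le\gamma$,*

$$
P_t^0[p_t\le u]\le u\Big(1-\frac{1-\gamma}{100\,m_t}\Big).
$$

### Proof of Lemma 4

Drop the time index. Draw the subjects at risk one by one without replacement, and let $Y_\ell$ count the $y$-subjects in the first $\ell$ draws. Let $k_\ell$ be the least integer with

$$
g_\ell:=\Pr[Y_\ell\ge k_\ell]\le u .
$$

Then $g_\ell=P^0[p\le u\mid S=\ell]$, where $S=O_x+O_y$. Put $d_\ell=u-g_\ell\ge0$. We must bound $\mathbb E\,d_S$ from below.

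Let $\ell\le3m$. Draw number $\ell+1$ comes from each group with conditional probability at least $1/3$. Since $Y_\ell\le Y_{\ell+1}\le Y_\ell+1$, there are two possibilities.

- If $k_{\ell+1}=k_\ell$, then $g_{\ell+1}-g_\ell\ge\frac13\Pr[Y_\ell=k_\ell-1]$.
- If $k_{\ell+1}=k_\ell+1$, then $g_\ell-g_{\ell+1}\ge\frac13\Pr[Y_\ell=k_\ell]$.

The hypergeometric law is unimodal on $\{0,\dots,\ell\}$. Hence, for $k\in\{k_\ell-1,k_\ell\}$,

$$
(\ell+1)\Pr[Y_\ell=k]\ge\min\{\Pr[Y_\ell\ge k],\Pr[Y_\ell\le k]\}\ge\min\{g_\ell,1-g_\ell\}\ge(1-\gamma)g_\ell .
$$

Considering $g_\ell\le u/2$ and $g_\ell>u/2$ separately, we obtain

$$
d_\ell+d_{\ell+1}\ge\max\{u-g_\ell,\ |g_{\ell+1}-g_\ell|\}\ge\frac{(1-\gamma)u}{6(\ell+1)} .
$$

The total $S$ is binomial with mean $(2+o(1))m$. Its masses $\pi_\ell$ therefore satisfy $\pi_{\ell+1}\ge\pi_\ell/2$ for $\ell\le3m$, and $\Pr[S\le3m]\to1$. Consequently,

$$
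\mathbb E\,d_S\ge\frac14\sum_{\ell\le3m}\pi_\ell(d_\ell+d_{\ell+1})\ge\frac{(1-o(1))(1-\gamma)u}{24(3m+1)}\ge\frac{(1-\gamma)u}{100\,m}.\qquad∎
$$

## 6 Proof of Theorems

### 6.1 Proof of Theorem 1

Let $C(u)=\#\{t:\tilde p_t\le u\}$.

*Under $H_0$.* By (U), the $\tilde p_t$ are independent and uniform. Hence $Z(u)=(C(u)-Tu)/(1-u)$ is a martingale in $u$, with variance $T\phi$, where $\phi=u/(1-u)$. The $i$-th component of $\widetilde{\mathrm{HCHG}}_T$ equals $Z(u)/\sqrt{T\phi}$ at $u=\tilde p_{(i)}$.

By Doob's inequality, this ratio reaches $L$ on a given block $2^j\le\phi\le2^{j+1}$ with probability at most $2/L^2$. W.h.p. all the p-values have $\phi\in[T^{-2},T^2]$, a range covered by $O(L)$ blocks. So $\widetilde{\mathrm{HCHG}}_T<L$ w.h.p. By (2), the same holds for $\mathrm{HCHG}_T$.

*Under $H_1$, with $r>\rho_{\rm minP}(\beta)$.* Here $\sqrt s+\sqrt{1-\beta}>1$, so we can choose $q>1$ with $(\sqrt q-\sqrt s)^2<1-\beta$. For regular $t$, Lemma 2 gives

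$$
\Pr[p_t\le T^{-q}\mid\mathcal F_{t-1}]\ge T^{-\beta-(\sqrt q-\sqrt s)^2-o(1)}\ge L/T .
$$

By (D), $p_{(1)}\le T^{-q}$ w.h.p. In that case

$$
\widetilde{\mathrm{HCHG}}_T\ge\mathrm{HCHG}_T\ge\mathrm{HC}_1\ge(1-T^{1-q})\,T^{(q-1)/2}\ge L .
$$

This proves (b), and also (a) in this range.

*Under $H_1$, with $\rho(\beta)<r\le\rho_{\rm minP}(\beta)$.* Now $\beta<3/4$ and $\beta-1/2<s<1/4$. Take $u=T^{-4s}$. For regular $t$, (U), Lemma 2 and $\tilde p_t\le p_t$ give

$$
\Pr[\tilde p_t\le u\mid\mathcal F_{t-1}]\ge(1-\epsilon)u+T^{-\beta-s-o(1)}\ge u+2L\sqrt{u/T},
$$

because $\beta+s<2s+1/2$. By (D), we may compare $C(u)$ with a binomial variable of mean $Tu+2L\sqrt{Tu}$. Since $Tu=T^{1-4s}$ is a positive power of $T$, this variable has variance at most $2Tu$. Chebyshev's inequality shows that w.h.p.

$$
C(u)\ge i:=\big\lceil Tu+L\sqrt{Tu}\,\big\rceil .
$$

Then $\tilde p_{(i)}\le u$ and $i\le\gamma_0T$, so $\widetilde{\mathrm{HCHG}}_T\ge(i-Tu)/\sqrt{Tu}\ge L$. ∎

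### 6.2 Proof of Theorem 2

We show that under $H_1$ the statistic is determined by a few very small p-values. We then build an almost null sample whose p-values at the same times are no larger.

Take $\theta=1/b$, so that $\xi(\theta)<0$ by (7). Fix $\eta>0$ with

$$
2\eta<-\xi(\theta)/\theta,\qquad 4\eta<2\beta-1 .
$$

For regular $t$ and $u\ge1/T$, Hölder's inequality and Lemma 3 give

$$
\epsilon P_t^1[p_t\le u]\le\epsilon\int_0^uf_t\le u\,(Tu)^{-1/\theta}\,T^{\xi(\theta)/\theta+o(1)}\le T^{-2\eta}u. \tag{8}
$$

Put $\tau=T^{-\eta/4}$ and $\gamma=(1+\gamma_0)/2$. Combining (8), Lemma 4 and $m_t\le T^{o(1)}$, we get under $H_1$, for regular $t$,

$$
\Pr[p_t\le u\mid\mathcal F_{t-1}]\le(1-2\tau)u,\qquad 1/T\le u\le\gamma. \tag{9}
$$

**Step 1: only the smallest p-values matter.** Let $u_0=2T^{\eta-1}$ and $J=\{t:p_t\le u_0\}$.

For $T^\eta\le i\le\gamma_0T$, apply (9) at $u=(1+\tau)i/T$. By (D), the number of p-values at most $u$ is dominated by a binomial variable of mean $(1-\tau)i$. By Chernoff's bound, that variable reaches $i$ with probability at most $e^{-\tau^2i/2}\le\exp(-T^{\eta/2}/2)$. A union bound shows that w.h.p.

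$$
Tp_{(i)}>(1+\tau)i
$$

for all these $i$. For $i<T^\eta$, the same inequality is automatic when $p_{(i)}>u_0$. So w.h.p. every $i\le\gamma_0T$ with $p_{(i)}>u_0$ satisfies

$$
\mathrm{HC}_i\le-\tfrac\tau2\sqrt{Tp_{(i)}}\le-\tfrac12T^{\eta/4}.
$$

On the other hand, Lemma 2 for $P_t^0$ and (D) give $p_{(1)}\le T^{\eta/4-1}$ w.h.p., and then $\mathrm{HC}_1\ge-2T^{\eta/8}$. Therefore,

$$
\text{w.h.p. the maximum defining }\mathrm{HCHG}_T\text{ is attained at some }i\le|J|. \tag{10}
$$

**Step 2: an almost null sample.** Realize the $H_1$ sample by giving subject $j$ of Group $y$ the lifetime $\min(A_j,B_j)\in\{1,\dots,T,\infty\}$. Given $I$, all these variables are independent. The variable $A_j$ has hazard $\lambda_t$. The variable $B_j$ has hazard $(\lambda_t'-\lambda_t)/(1-\lambda_t)$ for $t\in I$, and zero otherwise.

Independently of this sample, mark each $y$-subject with probability $\mu=T^{\eta-\beta}$. Put $t_0=\lceil T^{1-2\eta}\rceil$. Define a second, starred, sample as follows.

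- Group $x$ is unchanged.
- An unmarked $y$-subject has lifetime $A_j$.
- A marked $y$-subject receives a fresh lifetime from the law of $A_1$ conditioned on $A_1\le t_0$.

The starred $y$-lifetimes are independent and identically distributed. Since $\lambda_t\ge2/x_0$, we have $\Pr[A_1\le t_0]\ge t_0/x_0$. The $\chi^2$-divergence of one starred lifetime from the null law is thus at most $\mu^2x_0/t_0$. As $\mathrm{KL}\le\chi^2$, the relative entropy of the starred sample from $H_0$ is at most

$$
y_0\mu^2x_0/t_0\le T^{1-2\beta+4\eta+o(1)}\to0. \tag{11}
$$

**Step 3: comparison on $J$.** The following three statements hold w.h.p.

(i) *The set $J$ contains no $t\le t_0$ and no $t\in I$.* By (9) and (8), the expected number of regular exceptions is at most $t_0u_0+T^{1-2\eta}u_0=O(T^{-\eta})$.

(ii) *No $y$-subject who fails at a time in $J$ in the first sample is marked.* By (9) and Markov's inequality, $|J|\le T^{2\eta}$ w.h.p. Each $O_y(t)$ is dominated by $\mathrm{Bin}(y_0,2M/T)$, whose mean is $T^{o(1)}$. Chernoff's bound gives $\max_tO_y(t)\le T^\eta$ w.h.p. The marks are independent of the first sample, and $\mu T^{3\eta}=T^{4\eta-\beta}\to0$.

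(iii) *We have $\#\{j:B_j\le T\}\le\#\{j\text{ marked}:A_j=\infty\}$.* The left side has mean at most $2My_0T^{-\beta}$. The right side is binomial with mean at least $e^{-2M}y_0T^{\eta-\beta}$, which tends to infinity. Apply Markov's and Chebyshev's inequalities.

Assume (i)–(iii) and let $t\in J$. Since $t>t_0$, no marked subject is at risk in interval $t$ of the starred sample. By (iii),

$$
N_y^*(t-1)\le\#\{j:A_j\ge t\}-\#\{j:B_j\le T\}\le N_y(t-1).
$$

Since $t\notin I$, each $y$-subject failing at time $t$ in the first sample has $A_j=t$. By (ii), that subject is unmarked. Hence $O_y^*(t)\ge O_y(t)$.

Both changes can only decrease the p-value. To see this, put the subjects at risk in random order using independent uniform labels. Let $V_{(k)}$ and $W_{(k)}$ be the ordered labels of Groups $y$ and $x$, with $V_{(0)}=0$ and $W_{(N_x+1)}=1$. The first $O_x+O_y$ subjects include at least $O_y$ from Group $y$ exactly when $V_{(O_y)}<W_{(O_x+1)}$. So

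$$
p_t=\Pr\big[V_{(O_y)}<W_{(O_x+1)}\big].
$$

The variable $V_{(O_y)}$ increases stochastically when $N_y$ decreases or $O_y$ increases. Thus $p_t^*\le p_t$ for all $t\in J$.

It follows that $p^*_{(i)}\le p_{(i)}$ for every $i\le|J|$. By (10), $\mathrm{HCHG}^*_T\ge\mathrm{HCHG}_T$ w.h.p. Together with (11) and Pinsker's inequality, this gives, uniformly in $h$,

$$
\Pr[\mathrm{HCHG}_T\ge h\mid H_1]\le\Pr[\mathrm{HCHG}_T\ge h\mid H_0]+o(1).\qquad∎
$$

### 6.3 Proof of Theorem 3

Take $\theta=2$ if $\beta<3/4$, and $\theta=1/b$ otherwise. Then $1<\theta\le2$, and $\xi(\theta)<0$ by (7).

Modify $H_1$ by removing $t$ from $I$ whenever $t$ is irregular. By Lemma 1(b), this changes the law of the data by $o(1)$ in total variation. Given $\mathcal F_{t-1}$, the density of $\tilde p_t$ is now $1+\epsilon(f_t-1)$ if $t$ is regular, and $1$ otherwise.

For $a\ge-1$ we have $(1+a)\log(1+a)-a\le c_\theta|a|^\theta$, with $c_\theta$ depending only on $\theta$. By Lemma 3, the relative entropy of the conditional law of $\tilde p_t$ from the uniform law is therefore at most

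$$
c_\theta\,\epsilon^\theta\Big(1+\int_0^1f_t^\theta\Big)\le T^{\xi(\theta)-1+o(1)}.
$$

By convexity, the same bound holds on average when we condition only on $\tilde p_1,\dots,\tilde p_{t-1}$. The chain rule then bounds the relative entropy of $(\tilde p_1,\dots,\tilde p_T)$ from $T$ independent uniforms by $T^{\xi(\theta)+o(1)}\to0$. By (U), the latter is its law under $H_0$. Pinsker's inequality completes the proof. ∎
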